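\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HR}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\SL}{\widetilde{\mathrm{SL}}(2,\mathbb{R})}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Non-properly embedded $H$-planes above the Cheeger threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $\Lambda\geq 1$, we find left invariant metrics on $X=\SL$ that admit a
complete, non-proper, embedded plane of constant mean curvature $H$ for every
$H\in[\frac12\Ch(X),\Lambda\Ch(X)]$, where $\Ch(X)>0$ is the Cheeger constant.
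This disproves the properness conjecture of Coskunuzer, Meeks and Tinaglia, and
shows that no other multiple of the Cheeger constant makes it true.
\end{abstract}
\maketitle

\section{Introduction}

In Euclidean space, embeddedness is a strong reason for a complete surface of
constant mean curvature to be proper. Colding and Minicozzi~\cite{cm}
established properness for minimal surfaces of finite topology. Meeks and
Rosenberg~\cite{mr} replaced finite topology by positive injectivity radius, and
Meeks, P\'erez and Ros~\cite{mpr2} treated finite genus with countably many
ends. Meeks and Tinaglia~\cite{mt} obtained the first two results for non-zero
constant mean curvature, and showed that the only simply-connected examples are
then round spheres.

We show that in other homogeneous three-manifolds properness can fail, even when
the mean curvature is as large as one likes compared with the Cheeger constant
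\[
\Ch(X)=\inf\{\mathrm{Area}(\partial\Omega)/\mathrm{Volume}(\Omega)\mid
\Omega\subset X\text{ is a smooth compact domain}\}.
\]
Mean curvature always means the average of the principal curvatures.

For $\lambda_1,\lambda_2,\lambda_3>0$, let $X(\lambda_1,\lambda_2,\lambda_3)$ be
the simply-connected Lie group with an orthonormal left invariant frame
satisfying
\[
[E_2,E_3]=\lambda_1E_1,\qquad [E_3,E_1]=\lambda_2E_2,\qquad
[E_1,E_2]=-\lambda_3E_3 .
\]
These are all the left invariant metrics on $\SL$, see~\cite{mi}. This group is
diffeomorphic to $\R^3$.

\begin{theorem}\label{main}
Fix positive numbers $\lambda_1\neq\lambda_2$ and $\Lambda\geq1$. Let
$X=X(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_3>0$ sufficiently small. Then
$\Ch(X)>0$, and for every
\[
H\in[\tfrac12\Ch(X),\,\Lambda\Ch(X)]
\]
there is a complete, stable, embedded plane $\Sigma_H\subset X$ of constant mean
curvature $H$ with the following properties.
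\begin{enumerate}
\item $\Sigma_H$ is not proper. Its closure is a lamination whose leaves are
$\Sigma_H$ and two properly embedded stable annuli $C_1,C_2$ of constant mean
curvature $H$.
\item $\Sigma_H$ is invariant under a one-parameter group of left translations.
It has bounded second fundamental form and positive injectivity radius.
\end{enumerate}
\end{theorem}

Complete, non-proper, embedded minimal planes were constructed by
Coskunuzer~\cite{co} in $\mathbb H^3$ and by Rodr\'{\i}guez and
Tinaglia~\cite{rt} in $\HR$. Coskunuzer, Meeks and Tinaglia found such planes
with constant mean curvature $H\in[0,1)$ in $\mathbb H^3$~\cite{cmt1} and
$H\in(0,\frac12)$ in $\HR$~\cite{cmt2}. All of these examples satisfy
$H<\frac12\Ch(X)$.

We take from~\cite{cmt1,cmt2} the idea of a plane that spirals between two
annuli and is held in place by barriers. Our barriers have a different source.
For surfaces invariant under a hyperbolic subgroup, the metric acts as a rapidly
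oscillating periodic medium. The averaged problem is the corresponding one in
$\HR$, whose solutions for $H>\frac12$ include embedded cylinders
(see~\cite{vr} and its references). Those cylinders are unstable, but the
oscillation pins them along two lines. Pinning of this kind, and the monotone
connecting orbits it produces, are familiar from Aubry--Mather theory~\cite{ba}.
The long arcs that we use near $H=\frac12\Ch(X)$ are analogous to the long
excursions in Moser's study of the Sitnikov problem~\cite{mo}.

Theorem~\ref{main} answers a question about the embedded Calabi--Yau problem in
homogeneous three-manifolds; see~\cite{dmr} for earlier work on that problem.
The following is the first assertion of Conjecture~1.2 in~\cite{cmt2}.

\begin{conjecture}[Coskunuzer, Meeks, Tinaglia]\label{conj}
In a simply-connected homogeneous three-manifold $X$, a complete, connected,
embedded surface of constant mean curvature $H\geq\frac12\Ch(X)$ is proper,
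provided that it has finite topology or positive injectivity radius.
\end{conjecture}

The threshold is a natural one. By the work of Meeks, Mira, P\'erez and
Ros~\cite{mmpr1,mmpr2}, when $X$ is diffeomorphic to $\R^3$ it contains an
immersed sphere of constant mean curvature $H\geq 0$ exactly when
$H>\frac12\Ch(X)$. Nevertheless, the planes $\Sigma_H$ satisfy both hypotheses
of Conjecture~\ref{conj}. Hence the conjecture fails at the threshold and above
it, and it remains false if $\frac12$ is replaced by any larger constant.

The counterexamples occur on an open set of left invariant metrics. Their
structure constants can be chosen arbitrarily close to
$(\lambda_1,\lambda_2,\lambda_3)=(1,1,0)$, which describes flat $\R^3$. The
condition $\lambda_1\neq\lambda_2$ is essential to the proof, and we do not
decide the conjecture when $\lambda_1=\lambda_2$ or when $X=\HR$.

\section{Preliminaries}

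In this section we reduce the problem to one about curves, and we collect the
properties of these curves that will be needed.

Choose $a,b>0$ with $a^2/b^2=\lambda_2/\lambda_1$ so that the ellipse with
semi-axes $a,b$ has perimeter $2\pi$. Define $\ve>0$ by
$\ve^2ab=\lambda_3/\sqrt{\lambda_1\lambda_2}$. Theorem~\ref{main} is invariant
under homotheties. We may therefore identify the Lie algebra with Euclidean
$\R^3$ in such a way that
\[
[u,v]=L(u\times v),\qquad
L=\operatorname{diag}\Big(\frac{b}{\ve a},\ \frac{a}{\ve b},\ -\ve ab\Big).
\]
From now on $a\neq b$ and $\Lambda$ are fixed, $H\in[\frac14,2\Lambda]$, and
$\ve$ is small. Constants $C$, and the symbols $O$ and $o$ as $\ve\to0$, are
uniform in $H$.

\subsection{Invariant surfaces and curves on a quadric}

Let $Q\subset\R^3$ be either the one-sheeted hyperboloid
$\{\langle L\eta,\eta\rangle=\ve ab\}$ or the half-cone
$\{\langle L\eta,\eta\rangle=0,\ \eta_3>0\}$, with the metric induced by $\R^3$.
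Let $\widetilde Q$ be its universal cover. An oriented curve in $\widetilde Q$
is called an \emph{$H$-curve} if its geodesic curvature with respect to the left
normal is $2H/|L\eta|$. The next lemma is a form of the reduction of Hsiang and
Lawson~\cite{hl}.

\begin{lemma}\label{reduction}
There is a trivial $\R$-bundle $\Pi\colon X\to\widetilde Q$ whose fibers are the
orbits of a right invariant vector field $V$, with $|d\Pi|\le|V|=|L\eta|$. Per
unit time of the flow of $V$, the preimage of a curve has area equal to the
length of the curve, and the preimage of a domain $D$ has volume
$\int_D dA/|L\eta|$. The preimage of an $H$-curve has constant mean curvature
$H$.
\end{lemma}

\begin{proof}
Fix $\eta_0\in Q$ and let $V$ be the right invariant field with value $L\eta_0$
at the identity. Its flow is left multiplication by
$\Gamma=\{\exp(tL\eta_0)\}$, so $V$ is a Killing field. In the left invariant
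frame, $V(g)$ has components $\operatorname{Ad}(g^{-1})L\eta_0$, which we write
as $L\eta(g)$. Differentiating along a left invariant field $v$ gives
$L\,d\eta(v)=[L\eta,v]$, that is,
\begin{equation}\label{deta}
d\eta(v)=L\eta\times v=V\times v .
\end{equation}
Thus $\langle L\eta,\eta\rangle$ is constant, $\eta$ never vanishes, and
$\eta\colon X\to Q$ is a submersion. Its image is an orbit of a linear action of
$X$. All orbits in the connected surface $Q$ are open, so $\eta$ is onto.

The identity component of the stabilizer of $\eta_0$ is $\Gamma$, and
$\Gamma\cong\R$ because $X$ has no non-trivial compact subgroup. Hence the
simply-connected surface $\Gamma\backslash X$ covers $Q$, and so it is
$\widetilde Q$. The bundle is trivial since $\widetilde Q$ is contractible.

By~\eqref{deta}, $d\eta$ is a similarity of ratio $|V|$ on $V^\perp$. This gives
the formulas for area and volume. The mean curvature of an invariant surface is
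constant along the orbits of $V$, so the last assertion follows by comparing the
first variations of these two quantities.
\end{proof}

\subsection{The equation of $H$-curves}

Parametrize the ellipse $\gamma=\ve(a\cos\varphi,b\sin\varphi)$ by arc length
$x$, with $x=0$ at $\varphi=0$. Set
\[
n(\varphi)=\sqrt{a^2\sin^2\varphi+b^2\cos^2\varphi},\qquad
m(x)=\ve\varphi'(x)=\frac1{n(\varphi)},\qquad
k(x)=\langle\gamma,\gamma'\rangle ,
\]
and let $\tau=\pi\ve$. The functions $m$, $|\gamma|^2$ and $k$ have period
$\tau$. The first two are even, $k$ is odd, and $m$ has mean value $1$. Both $m$
and $k'$ depend only on $x/\ve$, and $k=O(\ve)$. Since the ellipse is strictly
convex and surrounds the origin,
\begin{equation}\label{convex}
1-k'=-\langle\gamma,\gamma''\rangle\geq 1/C .
\end{equation}

On the universal cover of the hyperboloid we use the coordinates
$(x,\rho)\in\R^2$ given by $\eta=(\gamma(x)\cosh\rho,\sinh\rho)$. We call
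$\{\rho=0\}$ the \emph{waist} and write $T=\tanh\rho$. The metric is
$\cosh^2\!\rho\cdot h$, where
\[
h=dx^2+2Tk\,dx\,d\rho+(1+T^2|\gamma|^2)\,d\rho^2 .
\]
A direct computation gives $\eta_x\times\eta_\rho=m\cosh\rho\cdot L\eta$, so that
\[
dA/|L\eta|=m\cosh\rho\,dx\,d\rho .
\]
The metric and $|L\eta|$ are preserved by $x\mapsto x+\tau$, by reflection in
the lines $x\in\frac\tau2\Z$, and by reflection in the waist.

Write the Euclidean unit tangent of a curve in the $(x,\rho)$-plane as
$(\cos\theta,\sin\theta)$, and let $\dot\theta$ be its Euclidean curvature. The
metric $h$ differs from the Euclidean metric by $O(\ve)$. Its Christoffel
symbols are $O(\ve)$, except for $\Gamma^\rho_{xx}=Tk'+O(\ve)$. Therefore the
geodesic curvature $\kappa_g$ in $\widetilde Q$ satisfies
\[
\kappa_g\cosh\rho=\dot\theta+Tk'\cos^3\theta-T\cos\theta+O(\ve).
\]
For an $H$-curve the left-hand side is $2Hm/\sqrt{\det h}$. Thus $H$-curves are
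the solutions of
\begin{equation}\label{ode}
\dot\theta=2Hm(x)+T\cos\theta-Tk'(x)\cos^3\theta+R(x,T,\theta,H).
\end{equation}
Here $R$ is smooth for $T\in[-1,1]$, and $R$ and its first derivatives in
$T,\theta,H$ are $O(\ve)$.

On the half-cone we take $\eta=\frac12e^\rho(\gamma(x),1)$. The same formulas
hold there, with $\cosh\rho$ replaced by $\frac12e^\rho$ and with $T=1$.

\subsection{$H$-curves near the waist}

On the hyperboloid define
\[
P=-\cosh\rho\cos\theta-2H\sinh\rho .
\]
This is a first integral of the averaged equation $\dot\theta=2H+T\cos\theta$.
Put $\Phi(y)=y/\sqrt{1-y^2}$. Along an $H$-curve with $0<\theta<\pi$ we have
\begin{align}
\frac{dx}{d\rho}&=\cot\theta=-\Phi(2HT+P\sech\rho),\label{dx}\\
\frac{dP}{d\rho}&=\big(2H(m-1)-Tk'\cos^3\theta+R\big)\cosh\rho .\label{dP}
\end{align}

\begin{lemma}\label{near}
There is $r>0$, independent of $\ve$ and $H$ and satisfying
$4\Lambda\tanh 4r\leq\frac12$, with the following property. Suppose that an
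$H$-curve starts at a height $\rho\in[0,r]$ with $\theta\in[\frac\pi2,\pi)$ and
$|P|\leq r$. Then it continues up to height $4r$ as a graph $x=x(\rho)$ with
\[
-1\leq x'\leq0,\qquad -C\leq x''\leq-1/C .
\]
If $|x'(\rho_1)|\geq\nu>0$, then $|P(\rho)-P(\rho_1)|\leq C\ve/\nu$ for all
$\rho\in[\rho_1,4r]$.
\end{lemma}

\begin{proof}
For small $r$, equation~\eqref{ode} gives $1/C\leq\dot\theta\leq C$ on
$\{|\rho|\leq4r\}$, with $C$ independent of $r$. Initially
$|\cos\theta|\leq Cr$. Since $d\theta/d\rho=\dot\theta/\sin\theta$, the angle
$\theta$ stays in $[\frac\pi2,\frac{2\pi}3]$ up to height $4r$ if $r$ is small
enough. The first assertion follows, because $x''=-\dot\theta/\sin^3\theta$.

Let $q$ be either $m-1$ or $k'$. It has a periodic primitive $q_1=O(\ve)$. For a
function $\psi(\rho)$ of bounded $C^1$ norm,
\[
\int_{\rho_1}^{\rho}q(x)\,\psi\,d\rho
=\Big[q_1(x)\frac{\psi}{x'}\Big]_{\rho_1}^{\rho}
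-\int_{\rho_1}^{\rho}q_1(x)\,d\Big(\frac{\psi}{x'}\Big)=O(\ve/\nu),
\]
since $1/x'$ is monotone and $|1/x'|\le1/\nu$. Apply this to the first two terms
of~\eqref{dP}. The third term is $O(\ve)$.
\end{proof}

\subsection{Graphs over the waist}

A graph $\rho=\rho(x)$, traversed from right to left, is an $H$-curve if and
only if
\begin{equation}\label{graph}
\rho''=G(x,\tanh\rho,\rho',H),
\end{equation}
where
\[
G(x,T,p,H)=(1-k'+p^2)\,T-(2Hm+R)(1+p^2)^{3/2}.
\]
On such a graph $P=\cosh\rho/\sqrt{1+\rho'^2}-2H\sinh\rho$.
Equation~\eqref{graph} is the Euler--Lagrange equation of the action
\[
A(\rho)=\mathrm{Length}(\text{graph of }\rho)-2H\int m\sinh\rho\,dx .
\]
Fix $B>2\coth r$, independent of $\ve$ and $H$, so large that $G<0$ when $p=B$.
By~\eqref{convex}, for small $\ve$,
\begin{equation}\label{mono}
|G|\leq C,\qquad \frac{\partial G}{\partial T}>0,\qquad
\frac{\partial G}{\partial H}<0\qquad\text{when }|p|\leq B,\ |T|\leq1 .
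\end{equation}

\begin{lemma}\label{compare}
Let $\rho$ solve~\eqref{graph} on a compact interval, with $|\rho'|\leq B$.
\begin{enumerate}
\item With respect to the downward normal, the geodesic curvature of the graph
of $\rho+c$ is greater than $2H/|L\eta|$ if $c>0$, and smaller if $c<0$.
\item No other solution with slope at most $B$ in absolute value has the same
boundary values.
\item $\rho$ minimizes $A$ among piecewise smooth functions with its boundary
values.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from $\partial G/\partial T>0$. The same inequality shows that
the difference of two solutions has no positive interior maximum, which gives
(2).

The graphs of the functions $\rho+c$ foliate the strip over the interval. By
(1), the divergence of their upward unit normal field is at least $2H/|L\eta|$
above the graph of $\rho$, and at most $2H/|L\eta|$ below it. Item (3) follows
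from the divergence theorem, applied between this graph and a competitor.
\end{proof}

\subsection{The Cheeger constant and long arcs}

Foliations of the kind used in the next proof appear in~\cite{mmpr1}. We give a
direct construction.

\begin{lemma}\label{cheeger}
There are a number $H_*=\frac12+O(\ve)$ and a $\tau$-periodic function $\sigma$,
with $\sigma'=O(\ve)$, such that $\sigma''=G(x,1,\sigma',H_*)$. Moreover,
$\Ch(X)=2H_*$. For $H\geq H_*$, the action of $\sigma+c$ over one period has
non-positive upper limit as $c\to\infty$.
\end{lemma}

\begin{proof}
Solve $y'=G(x,1,y,H)$ with $y(0)=0$. On $[0,\frac\tau2]$ we have $y=O(\ve)$, so
$y'=1-k'-2Hm+O(\ve)$ and
\[
y(\tau/2)=\tfrac\tau2\big(1-2H+O(\ve)\big).
\]
Hence $y(\tau/2)=0$ for some $H=H_*=\frac12+O(\ve)$. A primitive of this $y$,
extended by reflection in the lines $x\in\frac\tau2\Z$, is the required
function $\sigma$.

On the cone, the graphs of $\sigma+c$, $c\in\R$, form a foliation by
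$H_*$-curves. By Lemma~\ref{reduction}, $X$ is foliated by surfaces of constant
mean curvature $H_*$. The divergence theorem for their unit normal field gives
$\Ch(X)\geq2H_*$.

On the cone the action is $\mathrm{Length}-H\int me^\rho dx$. Adding $c$ to
$\rho$ multiplies it by $e^c$. Since $\sigma$ is a critical point when $H=H_*$,
its action over one period is then zero. Consequently, on the hyperboloid, over
one period and as $c\to\infty$,
\begin{equation}\label{sigma}
A(\sigma+c)=(H_*-H)\,e^c\int_0^\tau me^\sigma dx+O(e^{-c}).
\end{equation}
This proves the last assertion.

Finally, let $D=\{|x|\leq j\tau,\ 0\leq\rho\leq\sigma+c\}$.
By~\eqref{sigma} with $H=H_*$, the ratio of the length of $\partial D$ to
$\int_DdA/|L\eta|$ tends to $2H_*$ when first $c\to\infty$ and then
$j\to\infty$. Long compact pieces of $\Pi^{-1}(D)$ now show that
$\Ch(X)\leq2H_*$.
\end{proof}

The hypothesis $H\geq\frac12\Ch(X)$ enters the construction through the next
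lemma, whose proof is postponed to the Appendix.

\begin{lemma}[Long arcs]\label{long}
For every $H\in[H_*,2\Lambda]$, equation~\eqref{graph} has a solution $\rho_*$
on a compact interval with the following properties.
\begin{enumerate}
\item $|\rho_*'|\leq B$, the graph is symmetric in a line $x\in\frac\tau2\Z$,
and $\rho_*=r$ at the two endpoints.
\item From each endpoint the graph rises monotonically to height $4r$. On these
two stretches $P=O(\ve)$, and between them $\rho_*\geq\frac72r$.
\end{enumerate}
\end{lemma}

\section{The Examples}

Fix $H\in[H_*,2\Lambda]$. The construction takes place on the universal cover of
the hyperboloid, and it goes as follows. An $H$-curve that crosses the waist
orthogonally is deflected by an angle of order $\sqrt\ve$. This is much larger
than the period $\tau$, and its sign depends on the crossing point. Joining such
curves to vertical translates of the long arc gives two pairs of closed
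barriers. We then find an $H$-curve that winds infinitely often between the
first pair and afterwards infinitely often between the second pair. Its preimage
in $X$ is $\Sigma_H$.

\subsection{The deflection at the waist}

For $|\rho|\leq4r$ define
\[
F(\rho)=\Phi(2H\tanh\rho),\qquad f(\rho)=-\int_0^\rho F(s)\,ds,
\]
\[
W(\rho)=\int_0^\rho\Phi'(2H\tanh s)\sech s\,ds .
\]
The concave graph $x=f(\rho)$ solves~\eqref{dx} with $P=0$. We have
$W(0)=F(0)=0$, $F'>0$ and $W'/F'=\cosh\rho/(2H)$. Hence
\begin{equation}\label{ratio}
W/F\ \text{ is strictly increasing on }(0,4r].
\end{equation}

\begin{lemma}\label{kick}
There are $H$-curves $x=x^-(\rho)$ and $x=x^+(\rho)$, $|\rho|\leq4r$, oriented
upward and even in $\rho$, such that $x^-<x^+$, $x^\pm(0)=O(\ve)$,
$(x^\pm)'=f'+o(1)$, and
\begin{equation}\label{xpm}
x^\pm=f\pm\kappa_\pm\sqrt\ve\,W+o(\sqrt\ve)\qquad\text{on }[0,4r].
\end{equation}
The numbers $\kappa_\pm$ lie between positive constants.
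\end{lemma}

\begin{proof}
Consider the $H$-curve that leaves the waist with $\theta=\pi/2$ at the point
where $\varphi=\varphi_0\in[0,\pi]$. It is symmetric in the waist, and
Lemma~\ref{near} applies to it. Put $\xi(y)=x(\sqrt\ve\,y)/\ve$. On bounded
intervals of $y$, equation~\eqref{ode} gives
\[
\xi''=-\frac{2H}{n(\varphi)}+o(1),
\qquad\text{where }\ \xi=\int_0^\varphi n .
\]
So $\xi$ converges in $C^1$ on bounded intervals to the solution of
$\xi''=-2H/n(\varphi)$ with $\varphi=\varphi_0$ and $\xi'=0$ at $y=0$.

For this limit let $w=-\xi'$. Then $w'=2H/n$ and $d\varphi/dy=-w/n$. Hence
$\varphi=\varphi_0-w^2/(4H)$, and $w\to\infty$ as $y\to\infty$. By the
definition of $P$,
\begin{equation}\label{inner}
\lim_{\ve\to0}\frac{P(\sqrt\ve\,y)}{\sqrt\ve}=w(y)-2Hy
=\int_0^{w(y)}\Big[1-n\Big(\varphi_0-\frac{v^2}{4H}\Big)\Big]dv .
\end{equation}
The smooth function $n$ has period $\pi$ and mean value $1$. Write
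$n=1+\sum_{j\neq0}n_je^{2ij\varphi}$. Partial Fresnel integrals are uniformly
bounded, so we may integrate term by term. As $y\to\infty$, the right-hand side
of~\eqref{inner} tends to
\[
\kappa(\varphi_0)=-\sqrt{\frac{\pi H}2}\,\sum_{j\neq0}\frac{n_j}{\sqrt{|j|}}\,
e^{2ij\varphi_0-\frac{i\pi}4\operatorname{sgn}j}.
\]
Since $a\neq b$, some $n_j$ is non-zero. Thus $\kappa/\sqrt H$ is a non-zero
real function with mean zero, independent of $H$. In particular it takes both
signs.

Lemma~\ref{near} gives $|x'(\rho)|\geq\rho/C$. By the same lemma, $P$ varies by
at most $C\sqrt\ve/y$ on $[\sqrt\ve\,y,4r]$. Together with~\eqref{inner}, this
shows that $P=O(\sqrt\ve)$ on $[0,4r]$. It also shows that $P/\sqrt\ve$ is as
close as we wish to $\kappa(\varphi_0)$ on $[\sqrt\ve\,y,4r]$, if $y$ is large
and then $\ve$ is small. From~\eqref{dx} we obtain $x'=f'+o(1)$ and
\[
x=f-\kappa(\varphi_0)\sqrt\ve\,W+o(\sqrt\ve).
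\]

Choose two values of $\varphi_0$, independent of $H$, at which
$\kappa=\kappa_->0$ and $\kappa=-\kappa_+<0$. Let $x^-$ and $x^+$ be the
corresponding curves. For a fixed large $y$, the function $P$ is positive on
$x^-$ and negative on $x^+$ over $[\sqrt\ve\,y,4r]$. By~\eqref{dx}, $x^+-x^-$
increases there. On $[0,\sqrt\ve\,y]$ both functions are $O(\ve)$. Therefore
$x^+-x^-\geq-C\ve$ everywhere. Adding a fixed integer multiple of $\tau$ to
$x^+$ gives $x^-<x^+$ and preserves the other conclusions.
\end{proof}

Fix a positive integer $N$, independent of $\ve$ and $H$, such that
\begin{equation}\label{gap}
x^+(0)<x^-(0)+N\tau .
\end{equation}
For $i=0,1$ put $x^\pm_i=x^\pm+iN\tau$. These are $H$-curves, and they also
satisfy~\eqref{xpm} because $\tau=o(\sqrt\ve)$.

\subsection{The barriers}

Translate the long arc $\rho_*$ by a multiple of $\tau$ so that the
$x$-coordinate of its right endpoint is within $\tau$ of $f(r)$. Its right
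stretch is a graph $x=g(\rho)$ over $[r,4r]$. By~\eqref{dx} and
Lemma~\ref{long}, $g=f+O(\ve)$ in $C^1$.

Let $c$ be the mean of the values of $W/F$ at $2r$ and $3r$, and set
\[
\rho^\pm=\rho_*\pm c\,\kappa_\pm\sqrt\ve .
\]
Over $[2r,3r]$, the right stretch of $\rho^\pm$ is the graph of
\begin{equation}\label{gpm}
g^\pm(\rho)=g(\rho\mp c\,\kappa_\pm\sqrt\ve)
=f\pm c\,\kappa_\pm\sqrt\ve\,F+o(\sqrt\ve).
\end{equation}
Therefore
\[
x_i^\pm-g^\pm=\pm\kappa_\pm\sqrt\ve\,(W-cF)+o(\sqrt\ve).
\]
By~\eqref{ratio}, $W-cF$ is negative at $2r$ and positive at $3r$, uniformly in
$H$. So for small $\ve$ and $i=0,1$,
\begin{equation}\label{cross}
\begin{array}{lll}
x_i^+<g^+,& x_i^->g^-&\text{at }\rho=2r,\\[2pt]
x_i^+>g^+,& x_i^-<g^-&\text{at }\rho=3r .
\end{array}
\end{equation}

We define simple closed curves $\beta_0$ and $\beta_1$, symmetric in the waist.
The right end of $\beta_i$ is the graph
\[
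x=\begin{cases}
x_i^+(\rho),&|\rho|\leq2r,\\
\min\{x_i^+(\rho),\,g^+(|\rho|)\},&2r\leq|\rho|\leq3r .
\end{cases}
\]
In $\{|\rho|\geq3r\}$ the curve $\beta_i$ follows the graphs of $\rho^+$ and
$-\rho^+$. For both values of $i$, its left end is the mirror image of the right
end of $\beta_0$ in the line of symmetry of $\rho_*$.

Define $\alpha_0$ and $\alpha_1$ in the same way from $x_i^-$, $g^-$ and
$\rho^-$, with the maximum in place of the minimum. By~\eqref{cross}, the pieces
fit together. We orient the four curves counterclockwise. They have the
following properties.
\begin{enumerate}
\item[(B1)] The domain bounded by $\beta_i$ is locally the intersection of at
most two smooth domains whose boundaries have geodesic curvature at least
$2H/|L\eta|$. The domain bounded by $\alpha_i$ is locally the union of at most
two smooth domains whose boundaries have geodesic curvature at most
$2H/|L\eta|$. The latter inequality is strict along the graph of $\rho^-$.
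\item[(B2)] In the sense of inclusion of the bounded domains,
$\alpha_i\leq\beta_i$, $\alpha_0\leq\alpha_1$ and $\beta_0\leq\beta_1$.
\item[(B3)] At their left ends, $\alpha_0=\alpha_1$ and $\beta_0=\beta_1$. The
right end of $\beta_0$ crosses the waist strictly to the left of the right end
of $\alpha_1$.
\end{enumerate}
Property (B1) follows from Lemma~\ref{compare}(1) and~\eqref{cross}. The
inclusion $\alpha_i\le\beta_i$ follows from $x^-<x^+$ where $|\rho|\leq2r$,
from~\eqref{xpm} and~\eqref{gpm} where $2r\leq|\rho|\leq3r$, and from
$\rho^-<\rho^+$ elsewhere. The rest of (B2) and (B3) follows from the
definitions and~\eqref{gap}.

\subsection{The spiral}

\begin{proposition}\label{spiral}
There is an embedded, non-closed $H$-curve $S$, contained in a compact set and
complete, whose ends spiral to two disjoint simple closed $H$-curves $S_1$ and
$S_2$ that are disjoint from $S$. The linearized $H$-curve equation along $S$
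has a positive solution.
\end{proposition}

\begin{proof}
We first write the barriers as graphs. Let $p=(f(2r),0)$, and let $p'$ be its
mirror image in the line of symmetry of $\rho_*$. Let $Z$ be a smooth convex
closed curve made of two horizontal segments and two small caps around $p$ and
$p'$. The shape of the caps is independent of $\ve$ and $H$. The outward
Euclidean normal rays of $Z$ give coordinates $(s,u)\in(\R/\ell\Z)\times(0,\infty)$
outside $Z$. We arrange that $s=0$ and $s=\ell/2$ are the left and right rays in
the waist.

The rays from the segments are vertical, and they meet the barriers where these
are graphs over $x$ of bounded slope. The rays from the right cap start near $p$
and do not point to the left. If the caps are small, these rays are uniformly
transverse to the concave curve $x=f(\rho)$, to which the smooth pieces of the
right ends converge in $C^1$. The left ends are treated by symmetry.

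Hence the barriers are graphs of $\ell$-periodic functions $\alpha_i(s)$,
$\beta_i(s)$. They have a Lipschitz constant $B_1$ independent of $\ve$, and
$\sup(\beta_1-\alpha_0)=o(1)$. In these coordinates~\eqref{ode} becomes
\begin{equation}\label{radial}
u''=\Psi(s,u,u'),
\end{equation}
with $\Psi$ smooth and $\ell$-periodic in $s$. For $u$ in a fixed small
neighborhood of $[\alpha_0(s),\beta_1(s)]$ and $|u'|\leq B_1+2$, the function
$\Psi$ is bounded by a constant $C_1$ independent of $\ve$.

Multiply $\Psi$ by a periodic cutoff that is supported in this set and equals
$1$ near $\{\alpha_0\leq u\leq\beta_1,\ |u'|\leq B_1+1\}$. The new right-hand
side is globally Lipschitz and bounded by $C_1$.

Any solution $u$ of the modified equation on $\R$ with
$\alpha_0\leq u\leq\beta_1$ satisfies $|u'|<B_1+1$, and so it
solves~\eqref{radial}. Indeed, otherwise $|u'|\geq B_1+\frac12$ on an interval
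of length $1/(2C_1)$. On that interval $u-\alpha_0$ would change by at least
$1/(4C_1)$, which is impossible for small $\ve$.

Now regard $s$ as a real variable and define
\[
(\alpha,\beta)=(\alpha_0,\beta_0)\ \text{ for }s\leq0,\qquad
(\alpha,\beta)=(\alpha_1,\beta_1)\ \text{ for }s\geq0 .
\]
By (B1)--(B3), $\alpha$ is a subsolution, $\beta$ is a supersolution,
$\alpha\leq\beta$, and $\alpha(s+\ell)\geq\alpha(s)$. On sufficiently short
intervals the Dirichlet problem for the modified equation is uniquely solvable
and obeys the comparison principle. Thus Perron's method applies. The infimum
$u$ of all continuous supersolutions that lie above $\alpha$ is a solution, and
$\alpha\leq u\leq\beta$.

The function $u(\cdot+\ell)$ is a solution that lies above $\alpha$. By the
definition of $u$, it follows that $u(s+\ell)\geq u(s)$. If equality held at
some point, the two solutions would be tangent there, and $u$ would be periodic.
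But (B3) gives
\[
u(-\ell/2)\leq\beta_0(\ell/2)<\alpha_1(\ell/2)\leq u(\ell/2).
\]
Hence
\begin{equation}\label{strict}
u(s)<u(s+\ell)\qquad\text{for all }s\in\R .
\end{equation}

By~\eqref{strict}, the curve $S$ parametrized by $s\mapsto(s\bmod\ell,u(s))$ has
no self-intersections. As $j\to-\infty$ and $j\to+\infty$, the bounded monotone
sequence $u(\cdot+j\ell)$ converges smoothly to periodic solutions $u_1$ and
$u_2$ of~\eqref{radial}. They satisfy $u_1<u<u_2$. Their graphs are the closed
curves $S_1$ and $S_2$.

It remains to prove the last assertion. We have $u>\alpha$ everywhere. Otherwise
the strong maximum principle would give $u\equiv\alpha$, contradicting the
strict inequality in (B1).

Suppose that a non-zero solution of the linearized equation has two zeros. Then
there is a solution $\tilde u$ of~\eqref{radial}, arbitrarily close to $u$ on a
compact interval, that crosses $u$ twice and lies below $u$ between the
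crossings. Replacing $u$ by $\tilde u$ between the crossings gives a
supersolution that lies above $\alpha$ and is somewhere smaller than $u$. This
contradicts the definition of $u$. The linearized equation is therefore
disconjugate on $\R$, and so it has a positive solution.
\end{proof}

\section{The proof of Theorem~\ref{main}}

With $\lambda_1,\lambda_2$ fixed, $\ve\to0$ as $\lambda_3\to0$. By
Lemma~\ref{cheeger}, in our normalization $\Ch(X)=2H_*=1+O(\ve)$. So for small
$\ve$ the interval $[\frac12\Ch(X),\Lambda\Ch(X)]$ is contained in
$[H_*,2\Lambda]$, and Proposition~\ref{spiral} applies to every $H$ in it. Define
\[
\Sigma_H=\Pi^{-1}(S),\qquad C_1=\Pi^{-1}(S_1),\qquad C_2=\Pi^{-1}(S_2).
\]

By Lemma~\ref{reduction}, these are disjoint embedded surfaces of constant mean
curvature $H$, invariant under the flow of $V$. Since $\Pi$ is a trivial
$\R$-bundle, $\Sigma_H$ is diffeomorphic to $\R^2$, and $C_1,C_2$ are properly
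embedded annuli. The closure of $\Sigma_H$ is the preimage of the lamination
$S\cup S_1\cup S_2$. This proves item (1).

The curve $S$ lies in a compact set, over which $|d\Pi|$ is bounded. A path of
finite length in $\Sigma_H$ therefore stays over a compact subarc of $S$. The
preimage of that subarc is a closed subset of $X$, so $\Sigma_H$ is complete.

The geodesic curvature of $S$ is bounded. By invariance under the flow of $V$,
the second fundamental form of $\Sigma_H$ is bounded. As $X$ is homogeneous,
$\Sigma_H$ is a graph of uniform size around each of its points. Hence it has
positive injectivity radius, which proves item (2).

The positive solution of the linearized equation in Proposition~\ref{spiral}
gives a positive Jacobi function on $\Sigma_H$. Thus $\Sigma_H$ is
stable~\cite{fs}. The annuli $C_1$ and $C_2$ are two-sided limit leaves of a
lamination of constant mean curvature, and such leaves are stable by the theorem
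of Meeks, P\'erez and Ros~\cite{mpr1}.

This completes the proof of Theorem~\ref{main}. All constants in the argument
are locally uniform in $a\neq b$. Hence the conclusion holds on an open set of
triples $(\lambda_1,\lambda_2,\lambda_3)$, as stated in the Introduction.

\section{Appendix: Existence of long arcs}

Here we prove Lemma~\ref{long}. Fix $H\in[H_*,2\Lambda]$, and let $C_0$ be a
large constant to be chosen below. For $x_0\in\R$, let $\rho$ be the solution
of~\eqref{graph}, for $x\geq x_0$, with
\[
\rho(x_0)=r,\qquad \rho'(x_0)>0,\qquad P(x_0)=C_0\ve .
\]
Apply Lemma~\ref{near} to the mirror image of its graph. We find that $\rho$
rises to height $4r$ with slope between positive constants, and that
\begin{equation}\label{Pzero}
P=C_0\ve+O(\ve)\qquad\text{on this stretch}.
\end{equation}
Here and below, the implied constants are independent of $C_0$ once $\ve$ is
small. The initial slope is at most $2\coth r<B$, and $G<0$ when $p=B$. So
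$\rho'<B$ for as long as the solution exists.

Let $t_j=j\tau/2$, and consider the indices $j$ with $t_{j-1}\geq x_0$. Call $j$
\emph{rising} if $\rho(t_{j+1})>\rho(t_{j-1})$. The first few indices are
rising. If $j$ is rising, then $\rho'>0$ somewhere in $[t_{j-1},t_{j+1}]$.

Suppose that all indices less than $j$ are rising. The bound on $G$
in~\eqref{mono} then shows that $\rho$ extends to $t_{j+1}$ with
$-C\ve\leq\rho'<B$. It also shows that, on $[x_0,t_{j+1}]$, the solution never
drops more than $C\ve$ below a value it has already taken.

\begin{claim}\label{turn}
If $C_0$ is large enough, then for every $x_0$ some index is not rising.
\end{claim}

\begin{proof}
Suppose that all indices are rising. Then $\rho$ is defined on $[x_0,\infty)$,
$|\rho'|\leq B$, and the sequence $\rho(j\tau)$ is increasing.

We first show that $\rho(j\tau)\to\infty$. If not, the translates
$\rho(\cdot+j\tau)$ subconverge to a solution $\rho_\infty$ on $\R$ that is
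constant on $\tau\Z$. By Lemma~\ref{compare}(2), $\rho_\infty$ is periodic. At a
minimum of $\rho_\infty-\sigma$ the two functions have the same slope $p$. There,
by~\eqref{mono} and $H\geq H_*$,
\[
\rho_\infty''=G(x,\tanh\rho_\infty,p,H)<G(x,1,p,H_*)=\sigma'',
\]
which is impossible.

We now construct a competitor with smaller action than $\rho$. Let $x_1$ be the
point of the initial stretch at which $\rho=2r$. The length $d=x_1-x_0$ lies
between positive constants. Put $q=1-\tau/d$. For a large $x_2\in\tau\Z$, define
\[
\tilde\rho(x)=\begin{cases}
\rho\big(x_0+(x-x_0)/q\big),&x_0\leq x\leq x_1-\tau,\\
\rho(x+\tau),&x_1-\tau\leq x\leq x_2-\tau,\\
\sigma(x)-\sigma(x_2)+\rho(x_2),&x_2-\tau\leq x\leq x_2 .
\end{cases}
\]
This function is continuous and agrees with $\rho$ at $x_0$ and $x_2$. By
periodicity, its middle piece has the same action as $\rho|_{[x_1,x_2]}$. By
Lemma~\ref{cheeger}, the action of its last piece has non-positive upper limit
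as $x_2\to\infty$.

It remains to compare the first piece with $\rho|_{[x_0,x_1]}$. Let $A_0$ be the
averaged action, with integrand $\cosh\rho\sqrt{1+\rho'^2}-2H\sinh\rho$. On
either of these two arcs, the integrand of $A-A_0$ is
\[
-2H(m-1)\sinh\rho+k\,\frac{\rho'\sinh\rho}{\sqrt{1+\rho'^2}}+O(\ve^2).
\]
Let $M=O(\ve)$ be the periodic primitive of $m-1$ with mean zero, and integrate
the first term by parts. The boundary term $[-2HM\sinh\rho]$ is the same for
both arcs, because corresponding endpoints have equal heights and their
$x$-coordinates agree modulo $\tau$.

What remains are integrals of $M$ and of $k$ against functions of bounded $C^1$
norm. Both $M$ and $k$ have periodic primitives of size $O(\ve^2)$, so these
integrals are $O(\ve^2)$. Thus, up to $O(\ve^2)$, we may compare the two arcs
using $A_0$. A change of variables gives
\begin{align*}
A_0\big(\tilde\rho|_{[x_0,x_1-\tau]}\big)
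&=\int_{x_0}^{x_1}\Big(\cosh\rho\sqrt{q^2+\rho'^2}-2Hq\sinh\rho\Big)dx\\
&=A_0\big(\rho|_{[x_0,x_1]}\big)-\frac{\tau}{d}\int_{x_0}^{x_1}P\,dx+O(\ve^2).
\end{align*}
Using~\eqref{Pzero}, we conclude that
\[
\limsup_{x_2\to\infty}\Big(A(\tilde\rho)-A\big(\rho|_{[x_0,x_2]}\big)\Big)
\leq-\pi C_0\ve^2+C\ve^2 .
\]
If $C_0>C$, this contradicts Lemma~\ref{compare}(3), and the claim is proved.
\end{proof}

Fix such a $C_0$, and let $j(x_0)$ be the first index that is not rising. By
periodicity, $j(x_0+\tau)=j(x_0)+2$. Suppose that
$\rho(t_{j+1})<\rho(t_{j-1})$ at $j=j(x_0)$ for every $x_0$. Then continuous
dependence on $x_0$ would make $j(x_0)$ locally constant, hence constant, which
it is not. So for some $x_0$, and $j=j(x_0)$,
\[
\rho(t_{j+1})=\rho(t_{j-1}).
\]

By Lemma~\ref{compare}(2), $\rho$ agrees on $[t_{j-1},t_{j+1}]$ with its
reflection in the line $x=t_j$. In particular $\rho'(t_j)=0$, and
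$\rho|_{[x_0,t_j]}$ extends by reflection to a solution $\rho_*$ on
$[x_0,2t_j-x_0]$. This solution satisfies $|\rho_*'|\leq B$. It has $P=O(\ve)$
on its two end stretches by~\eqref{Pzero}, and $\rho_*\geq4r-C\ve$ between them.
Lemma~\ref{long} follows. \qed

\end{document}
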